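\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Om}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ts}{\mathfrak t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

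\begin{document}

\title[Support propagation for stochastic thin-film equations]{Propagation of the support for stochastic thin-film equations in one and two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic thin-film equation, thermal noise, finite speed of propagation, waiting time phenomenon, droplet spreading}
\subjclass[2020]{Primary 60H15, 35R35, 35K65; Secondary 76A20, 35K25}

\begin{abstract}
We study the motion of the contact line for the stochastic thin-film equation with mobility $u^n$ and spatially colored Stratonovich noise in dimension $d\in\{1,2\}$, for $1<n<2+1/d$. Martingale solutions satisfying a local entropy inequality exist for all nonnegative initial data. We prove that they have finite speed of propagation if $n\ge2$, whereas for $n<2$ they wet the whole substrate at once. For $n>2$, noise raises the critical exponent for waiting times from $4/n$ to $2/(n-2)$, and we obtain matching upper and lower bounds which exhibit a crossover from capillary spreading to faster, noise-driven spreading. For It\^o noise and $n=2$, finite-energy solutions do not exist if the initial film has a dry patch. The proofs combine local mass and entropy estimates with a local $H^{-1}$-estimate whose dissipation is generated by the noise.
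\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the free boundary of nonnegative solutions to the stochastic thin-film equation
\begin{equation}\label{eq:stfe}
\mathrm du=-\div(u^n\nabla\Delta u)\dd t+\sigma\div(u^{n/2}\circ\mathrm dW)
\end{equation}
on a torus $\Om$ of dimension $d\in\{1,2\}$. The unknown $u$ is the height of a viscous film driven by surface tension and by thermal fluctuations of strength $\sigma>0$. The exponent $n$ encodes the flow condition at the substrate, with $n=2$ corresponding to Navier slip. The model goes back to Davidovitch, Moro, and Stone \cite{DMS} and to Gr\"un, Mecke, and Rauscher \cite{GMR}. Simulations and scaling arguments in \cite{DMS} predict that fluctuations change the law by which a droplet spreads.

A rigorous study of this effect meets several obstacles. There is no comparison principle. For $n\neq2$, the noise produces surface energy at a rate which is singular at $u=0$, and no energy estimate is known for compactly supported data. Yet the deterministic theory of support propagation for $n\ge2$ rests on localized energy estimates. At the end of their existence proof in two dimensions, Metzger and Gr\"un \cite{MG} ask how noise affects finite speed of propagation and waiting time phenomena. They also point out that a priori estimates are missing for It\^o noise and compactly supported data.

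We address these questions for $1<n<2+1/d$. Our results are the following.
\begin{itemize}
\item Solutions have finite speed of propagation if and only if $n\ge2$. For $n<2$ they become positive almost everywhere at once, although the deterministic equation has finite speed of propagation.
\item Let $n>2$ and let the initial film vanish like the $\gamma$-th power of the distance to its edge, $\gamma>1$. The edge waits if $\gamma>2/(n-2)$. If $\gamma<2/(n-2)$, it advances like $t^{1/(2-\gamma(n-2))}$. The deterministic threshold is the smaller number $4/n$, so arbitrarily weak noise destroys waiting times.
\item For $n>2$, the expected time which a droplet of mass $M$ needs to leave a small ball of radius $r$ is comparable to
\[
\min\big\{M^{-n}r^{4+dn},\ \sigma^{-2}M^{2-n}r^{2+d(n-2)}\big\}.
\]
\item For $n=2$ and It\^o noise, a solution of finite energy and finite dissipation can only exist if $\log u_0$ is integrable.
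\end{itemize}
The first three statements hold for every martingale solution that satisfies a local entropy inequality, and we construct such solutions.

The mathematical theory of stochastic thin-film equations started with \cite{FG18}, where $n=2$, $d=1$, and a repulsive potential keeps the film positive. The work \cite{MG} is its two-dimensional counterpart. Without a potential, solutions to \eqref{eq:stfe} with $n=2$ were constructed by Gess and Gnann \cite{GG} for $d=1$ and by Sauerbrey \cite{Sau} for $d=2$. Nonlinear noise in one dimension was first treated in \cite{DGGG}. Dareiotis, Gess, Gnann, and Sauerbrey \cite{DGGS} then allowed for compactly supported data by relying on mass conservation and $\alpha$-entropy estimates only. They ask whether such estimates suffice to control the speed of propagation. We show that their localized versions do.

The closest result on the support is due to Gr\"un and Klein \cite{GK}. They prove finite speed of propagation for $d=1$ and $2<n<3$ when the It\^o--Stratonovich correction is replaced by a sufficiently strong term of the same type, which restores an energy estimate. This does not cover \eqref{eq:stfe} itself. For second-order equations more is known. Gr\"un, Sauerbrey, and Utley \cite{GSU} obtain finite speed of propagation and sufficient conditions for waiting times for porous-medium equations with superlinear conservative noise. Sauerbrey and Utley \cite{SU} treat linear conservative noise and give almost matching necessary conditions, modulo stochastic transport.

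For the deterministic equation, existence and entropy estimates are due to \cite{BF,BBD,DGG,BDGG}, and measure-valued data were considered in \cite{DG}. Finite speed of propagation was shown in \cite{Ber1,BDGG} for $n<2$ and in \cite{Ber2,HS,Gr03} for $2\le n<3$. Waiting times for data flatter than $|x|^{4/n}$ were established in \cite{DGiG,Gr04}. The optimality of this exponent for $2<n<3$ is the subject of \cite{Fi,DF}.

The paper is organized as follows. Section~\ref{sec:prelim} lists the assumptions. Section~\ref{sec:scheme} introduces a regularized equation and the solution concept, and states the main results. Sections~\ref{sec:apriori} and~\ref{sec:limit} contain the construction of solutions. Its range overlaps with \cite{DGGS,Sau}; we include it because we need the entropy inequality in local form.

Section~\ref{sec:local} contains the central estimate. If the mass in a ball is bounded, the entropy dissipation controls the capillary flux there. It does not control the flux due to the noise on the correct scale, because surface tension is weak near a flat edge. For this purpose we apply It\^o's formula to a local $H^{-1}$-norm of a power of $u$. The noise dissipates this norm whenever $n\ne2$. The mechanism is akin to the regularization by noise found for scalar conservation laws in \cite{GS}.

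In Section~\ref{sec:prop} we iterate over shrinking balls. Passing smallness of the local mass from scale to scale is an idea of De Nitti and Fischer \cite{DF}, and summing failure probabilities follows the filtering technique of Fischer and Gr\"un \cite{FG15}. For $n=2$ we move the cut-off functions along the stochastic flow, as in \cite{SU}. Forward motion is proved by a stochastic variant of the argument of Chipot and Sideris \cite{CS}. Section~\ref{sec:ito} treats It\^o noise by a time-reversed form of Moser's logarithmic estimate \cite{Mo}.

\medskip\noindent\underline{Notation:}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\Om_T=(0,T)\times\Om$, and $a\wedge b=\min\{a,b\}$. Measures are identified with their densities whenever these exist, and $\pair{\cdot}{\cdot}$ denotes the duality with test functions. Spatial integrals without a domain extend over the torus, and Lebesgue differentials are mostly omitted. The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_{\Omega,p}$. We write $A\lesssim B$ for $A\le CB$.

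\section{Notation, preliminaries, and assumptions on the data}\label{sec:prelim}

Let $\Om=\R^d/\mathbb Z^d$. The following hypotheses are in force throughout.
\begin{itemize}
\item[\textbf{(M)}] $d\in\{1,2\}$, $1<n<2+1/d$, and $\sigma>0$.
\item[\textbf{(I)}] $u_0$ is a deterministic nonnegative Borel measure on $\Om$ of mass $M\in(0,\infty)$.
\item[\textbf{(B)}] $W=\sum_{k\in\mathbb N}\psi_k\beta_k$ with independent Brownian motions $\beta_k$ and vector fields $\psi_k$ such that
\begin{itemize}
\item[\textbf{(B1)}] $\sum_k\psi_k\otimes\psi_k=\mathrm{Id}$ and $\sum_k\psi_k\div\psi_k=0$,
\item[\textbf{(B2)}] $\sum_k\|\psi_k\|_{C^j}^2<\infty$ for $j=1$, and for all $j\in\mathbb N$ if $n=2$.
\end{itemize}
\end{itemize}

\begin{remark}
After normalization, the spatially homogeneous trigonometric noise of \cite[Remark 2.1]{MG} satisfies \textbf{(B1)}. Note that \textbf{(B1)} implies $\sum_k(\psi_k\cdot\nabla)\psi_k=0$, and that the It\^o correction of $\sigma\div(f(u)\circ\mathrm dW)$ equals $\frac{\sigma^2}2\div(f'(u)^2\nabla u)$.
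\end{remark}

We use the concave entropies $u^\alpha$ with
\[
\alpha\in I_n:=\big(\max\{0,2-n\},\min\{1,3-n\}\big).
\]
For $\alpha\in I_n\cup\{1\}$ we set
\begin{equation}\label{eq:coeff}
s:=\alpha+n-2,\qquad a_1:=\frac{\alpha n}{\alpha+s},\qquad a_2:=\frac{\alpha n^2}{4s}.
\end{equation}
Thus $s\in(0,1)$ for $\alpha\in I_n$. The elementary fact
\begin{equation}\label{eq:gap}
\frac{a_2}{a_1^2}=1+\frac{(n-2)^2}{4\alpha s}>1\qquad\text{for }n\ne2
\end{equation}
will be essential. With $\Psi:=\sum_k(\div\psi_k)^2$, the contribution of the noise to the evolution of $\int u^\alpha\varphi$ is
\begin{equation}\label{eq:N}
\begin{split}
N^\alpha_t(\varphi):={}&\frac{\sigma^2}2\int_0^t\!\!\int u^s\big(a_2\Delta\varphi-\alpha(1-\alpha)\Psi\varphi\big)\\
&+\sigma\sum_k\int_0^t\!\!\int u^{(\alpha+s)/2}\big((\alpha-a_1)\varphi\div\psi_k-a_1\psi_k\cdot\nabla\varphi\big)\dd\beta_k .
\end{split}
\end{equation}
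We regard $N^\alpha$ as a continuous semimartingale in $H^{-4}(\Om)$. As in \cite{DGG}, the expression $\int m(u)\nabla\Delta u\cdot\nabla\varphi$ is integrated by parts to give
\begin{equation}\label{eq:B}
\begin{split}
\cB_m(u,\varphi):=\int\Big(&\tfrac12m''(u)|\nabla u|^2\nabla u\cdot\nabla\varphi+\tfrac12m'(u)|\nabla u|^2\Delta\varphi\\
&+m'(u)\nabla u\cdot D^2\varphi\nabla u+m(u)\nabla u\cdot\nabla\Delta\varphi\Big).
\end{split}
\end{equation}
For $m(u)=u^n$ we write $\cB$ and integrate over $\{u>0\}$ only. We also abbreviate
\[
F(z,\xi):=\sum_{j=1}^3z^{n+1-j}|\xi|^j,\qquad \Theta(\varphi):=\frac{|\nabla\varphi|^4}{\varphi^3}+\frac{|D^2\varphi|^2}{\varphi},
\]
with $F(0,\xi):=0$ and $\Theta(\varphi):=0$ on $\{\varphi=0\}$.

By \textbf{(M)} we may fix $\alpha_*\in I_n$ with $\alpha_*>1-1/d$. We put $q:=\alpha_*+n+4/d$ and note that $q>3$. The Gagliardo--Nirenberg inequality will be used in the form
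\begin{equation}\label{eq:GN}
\int z^{l+4/d}\lesssim\|z\|_{L^1}^{4/d}\int|\nabla z^{l/4}|^4+\|z\|_{L^1}^{l+4/d},\qquad z\ge0,\quad l\in\{\alpha_*+n,\,4\}.
\end{equation}
The last term is not needed for compactly supported functions on $\R^d$.

\begin{lemma}\label{lem:F}
For all sufficiently small $\theta\in(0,\frac13)$ and all $z>0$, $\xi\in\R^d$,
\begin{equation}\label{eq:F}
F(z,\xi)\le3\big(z^{\alpha_*+n-4}|\xi|^4+z^q+z\big)^{1-\theta}z^\theta .
\end{equation}
\end{lemma}

\begin{proof}
The $j$-th summand of $F$ equals $(z^{\alpha_*+n-4}|\xi|^4)^{j/4}(z^{e_j})^{1-j/4}$ with $e_j=n+\frac{4-j\alpha_*}{4-j}$. We have $1<e_j\le n+4-3\alpha_*<q$, where the last inequality is equivalent to $\alpha_*>1-1/d$. Hence $z^{e_j}$ is a geometric mean of $z^q$ and $z$ in which $z$ has positive weight.
\end{proof}

\section{The regularized equation and the main results}\label{sec:scheme}

For small $\delta>0$, choose a smooth nondecreasing function $\rho$ on $\R$ with
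\[
\rho(z)=\delta\ \text{ for }z\le\delta,\qquad\rho(z)=z\ \text{ for }2\delta\le z\le\tfrac1\delta,\qquad\rho(z)=\tfrac2\delta\ \text{ for }z\ge\tfrac2\delta,
\]
and $|\rho^{(j)}|\le C_j\rho^{1-j}$ uniformly in $\delta$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ outside $(2\delta,\frac1\delta)$, and equal to $0$ on $[3\delta,\frac1{2\delta}]$. We define
\[
m:=\rho^n,\qquad f:=\rho^{n/2}-\delta^{n/2},\qquad\cA(z,\xi):=\big(|\log\delta|\,\chi(z)\rho(z)^{n-2}|\xi|^2+e^{-1/\delta}|\xi|^4\big)\xi
\]
and consider
\begin{equation}\label{eq:reg}
\begin{split}
\mathrm du={}&\div\Big(-m(u)\nabla\Delta u+\cA(u,\nabla u)+\tfrac{\sigma^2}2f'(u)^2\nabla u\Big)\dd t\\
&+\sigma\sum_k\div(f(u)\psi_k)\dd\beta_k .
\end{split}
\end{equation}
The initial data $u_{0,\delta}$ are smooth, take values in $[2\delta,1/\delta]$, and converge weakly to $u_0$. The first part of $\cA$ repairs the entropy estimate where the mobility has been modified. The second part makes the equation coercive in $L^2$.

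\begin{definition}\label{def:sol}
An entropy martingale solution to \eqref{eq:stfe} consists of a stochastic basis with a complete, right-continuous filtration, independent Brownian motions $\beta_k$, and an adapted, weakly continuous process $(u(t))_{t\ge0}$ of nonnegative measures of mass $M$ with the following properties.
\begin{enumerate}
\item[(i)] For almost all $(\omega,t)$, the measure $u(t)$ has a density. For all $\alpha\in I_n$ and $p,T<\infty$,
\[
w_\alpha:=u^{(\alpha+n)/4}\in L^p\big(\Omega;L^4(0,T;W^{1,4}(\Om))\big).
\]
\item[(ii)] Almost surely, for all $t\ge0$ and $\varphi\in C^\infty(\Om)$,
\begin{equation}\label{eq:weak}
\pair{u(t)}\varphi=\pair{u_0}\varphi+\int_0^t\cB(u,\varphi)+N^1_t(\varphi).
\end{equation}
\item[(iii)] For every $\alpha\in I_n$ there are constants $c_\alpha,C_\alpha>0$ such that the quantity $P^\alpha_t(\varphi):=\int u(t)^\alpha\varphi-N^\alpha_t(\varphi)$ almost surely satisfies
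\begin{equation}\label{eq:ent}
P^\alpha_{t_2}(\varphi)-P^\alpha_{t_1}(\varphi)\ge\int_{t_1}^{t_2}\!\!\int\big(c_\alpha\varphi|\nabla w_\alpha|^4-C_\alpha u^{\alpha+n}\Theta(\varphi)\big)
\end{equation}
for all positive $\varphi\in C^\infty(\Om)$ and all $t_1\le t_2$ outside a null set independent of $\varphi$. If $n<2$, then $sC_\alpha$ remains bounded as $\alpha\searrow2-n$.
\end{enumerate}
\end{definition}

By (i), \eqref{eq:GN}, and \eqref{eq:F}, the integrals of $u^q$ and $F(u,\nabla u)$ over $\Om_T$ have finite moments of all orders. So all terms are well defined. Replacing $\varphi$ by $\varphi+\eps$, we see that \eqref{eq:ent} extends to smooth $\varphi\ge0$. This inequality is the stochastic counterpart of the local entropy estimate in \cite{BDGG}.

\begin{theorem}\label{th:exist}
There exists an entropy martingale solution to \eqref{eq:stfe} whose constants $c_\alpha,C_\alpha$ depend only on $\alpha$, $n$, and $d$.
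\end{theorem}

In the next three theorems, $u$ is an arbitrary entropy martingale solution. The \emph{wetting time} of a Borel set $Z\subset\Om$ is the stopping time
\[
T(Z):=\inf\{t\ge0:u(t)(Z)>0\}.
\]

\begin{theorem}[Finite and infinite speed of propagation]\label{th:speed}\
\begin{enumerate}
\item[(a)] If $n\ge2$, then $T(Z)>0$ almost surely for every closed set $Z$ disjoint from $\supp u_0$.
\item[(b)] If $n<2$, then almost surely $u>0$ almost everywhere in $(0,\infty)\times\Om$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Waiting times]\label{th:wait}
Let $n>2$, $\gamma>1$, and $\gamma_*:=2/(n-2)$. Let $Z\subset\Om$ be closed and suppose that, for some $A>0$,
\begin{equation}\label{eq:flat}
u_0(B_r(x))\le Ar^{d+\gamma}\qquad\text{for all }x\in Z,\ r>0.
\end{equation}
\begin{enumerate}
\item[(a)] If $\gamma>\gamma_*$, then $\Prob(T(Z)<\tau)\le C_p\tau^p$ for all $\tau>0$ and $p\in[1,\infty)$. In particular, $T(Z)>0$ almost surely.
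\item[(b)] Let $\gamma<\gamma_*$. Suppose that there are $\kappa>0$, radii $r_i\to0$, and points $x_i,y_i\in Z$ with
\begin{equation}\label{eq:steep}
u_0(B_{r_i}(x_i))\ge\kappa r_i^{d+\gamma},\qquad B_{2\kappa r_i}(y_i)\subset Z\cap B_{r_i}(x_i).
\end{equation}
Then $T(Z)=0$ almost surely. More precisely,
\[
\lim_{K\to\infty}\liminf_{i\to\infty}\ \Prob\bigg(\frac1K\le\frac{T(B_{\kappa r_i}(y_i))}{r_i^{2-\gamma(n-2)}}\le K\bigg)=1.
\]
\end{enumerate}
\end{theorem}

Both \eqref{eq:flat} and \eqref{eq:steep} hold if $Z\ne\Om$ is the closure of a Lipschitz domain and $u_0$ is comparable to $\operatorname{dist}(\cdot,Z)^\gamma$.

A film of height $h$ and horizontal extent $r$ has a capillary and a stochastic time scale. We denote the shorter one by
\begin{equation}\label{eq:ts}
\ts(r,h):=\min\Big\{\frac{r^4}{h^n},\frac{r^2}{\sigma^2h^{n-2}}\Big\}.
\end{equation}

\begin{theorem}[Spreading of droplets]\label{th:drop}
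Let $n>2$. There are positive constants $r_0,c,C,C_p$, depending only on $n$, $d$, $(\psi_k)_k$, the constants in \eqref{eq:ent}, and, in the case of $C_p$, on $p\in[1,\infty)$, with the following property. Let $r\le r_0$ and $\supp u_0\subset B_{r/2}(x_0)$. Then $T_r:=T(\Om\setminus B_r(x_0))$ and $\tau_r:=\ts(r,Mr^{-d})$ satisfy
\[
c\,\tau_r\le\E[T_r]\le C\tau_r,\qquad\Prob(T_r<\eps\tau_r)\le C_p\eps^p\quad\text{for all }\eps>0.
\]
\end{theorem}

Thus the deterministic law $r\sim t^{1/(4+dn)}$ holds up to the radius $(M/\sigma)^{1/(d+1)}$. Between this radius and $r_0$ it is replaced by $r\sim t^{1/(2+d(n-2))}$. This is a crossover of the kind predicted in \cite{DMS}. The exponent is not the one found there, since \cite{DMS} concerns white noise, whereas our droplets are smaller than the correlation length.

\begin{theorem}[It\^o noise]\label{th:ito}
Let $u_0\in H^1(\Om)$ and let $S$ be a bounded stopping time with $\Prob(S>0)>0$. Suppose that $u\ge0$ and $J$ are progressively measurable, that almost surely
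\[
u\in C([0,S];L^2(\Om))\cap L^\infty(0,S;H^1(\Om)),\qquad J\in L^2((0,S)\times\Om;\R^d),
\]
and that $u(0)=u_0$ and $\mathrm du=-\div(uJ)\dd t+\sigma\sum_k\div(u\psi_k)\dd\beta_k$ on $[0,S]$ in the sense of distributions. Then $\log u_0\in L^1(\Om)$.
\end{theorem}

For $J=\mathbf 1_{\{u>0\}}u\nabla\Delta u$, this is the It\^o version of \eqref{eq:stfe} with $n=2$ in the energy class used in \cite{MG}. It has no such solution, not even locally in time, if $u_0$ vanishes on a set of positive measure.

We begin the proofs by solving \eqref{eq:reg}. Here and in Section~\ref{sec:limit} we use the following fact \cite[Lemma 2.1]{DGT}. If the driving Brownian motions converge in probability, uniformly on $[0,T]$, and predictable integrands converge in probability in $L^2(0,T;\ell^2)$, then the stochastic integrals converge in probability in $L^2(0,T)$.

\begin{lemma}\label{lem:reg}
Equation \eqref{eq:reg} has a global martingale solution $u_\delta$ with weakly continuous paths in $L^2(\Om)$ and constant mean. For every $T$, its norms in $L^\infty(0,T;L^2)$, $L^2(0,T;H^2)$, and $L^6(0,T;W^{1,6})$ have finite moments of all orders.
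\end{lemma}

\begin{proof}
Project \eqref{eq:reg} onto trigonometric polynomials of bounded degree. The functions $m,f,\chi,\rho$ are bounded together with their derivatives. By Lemma~\ref{lem:ibp} with $g=m$ and $\varphi=1$,
\[
\int m(u)\nabla u\cdot\nabla\Delta u\le-\tfrac23\delta^n\int|D^2u|^2+C_\delta\int|\nabla u|^4 .
\]
In It\^o's formula for $\|u\|_{L^2}^2$, the last term is absorbed by $e^{-1/\delta}\int|\nabla u|^6$ up to a constant. The It\^o correction and the density of the quadratic variation are bounded by $C_\delta(1+\|\nabla u\|_{L^2}^2)$. So the Burkholder--Davis--Gundy inequality gives the asserted moment bounds, uniformly in the degree.

The drift has the form $-\Delta X+\div Y$, where $X=m(u)\Delta u$ is bounded in $L^2(\Om_T)$ and $Y=m'(u)\Delta u\nabla u+\cA+\frac{\sigma^2}2f'(u)^2\nabla u$ is bounded in $L^{6/5}(\Om_T)$, in all moments. Hence the approximations are uniformly H\"older continuous in $H^{-2}$. By \cite{Si}, their laws are tight in $C([0,T];H^{-3})\cap L^2(0,T;H^1)$ for every $T$. After an application of Skorokhod's theorem, the gradients converge strongly in $L^p(\Omega\times\Om_T)$ for $p<6$, and the second derivatives converge weakly in $L^2$. Since the latter enter $X$ and $Y$ linearly, we can pass to the limit.
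\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section, $u=u_\delta$, and we mostly omit the argument $u$ of nonlinear functions. Constants may depend on $\alpha$, $\sigma$, $M$, and $T$, but not on $\delta$.

\subsection{The local entropy estimate}
For $\alpha\in I_n$ define $G$ by $G''=-\alpha(1-\alpha)\rho^{\alpha-2}$ and $G(z)=z^\alpha$ on $[2\delta,1/\delta]$. Since $G$ is a concave quadratic polynomial on each side of $[\delta,2/\delta]$, we have
\begin{equation}\label{eq:G}
G\le C\rho^\alpha-c\rho^{\alpha-2}z^2,\qquad|G|\lesssim\rho^{\alpha-2}(\rho+|z|)^2,\qquad|G'|\lesssim\rho^{\alpha-2}(\rho+|z|).
\end{equation}
Put $Q_j(z):=\int_\delta^zG'(f')^j$ for $j=1,2$. The analogue of \eqref{eq:N} is
\[
\begin{split}
N^{\alpha,\delta}_t(\varphi):={}&\frac{\sigma^2}2\int_0^t\!\!\int\big(Q_2\Delta\varphi+G''f^2\Psi\varphi\big)\\
&+\sigma\sum_k\int_0^t\!\!\int\big((G'f-Q_1)\varphi\div\psi_k-Q_1\psi_k\cdot\nabla\varphi\big)\dd\beta_k .
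\end{split}
\]
As $f$ vanishes for $z\le\delta$, $f'$ is supported in $[\delta,2/\delta]$, and $\alpha,s\in(0,1)$, we have
\begin{equation}\label{eq:Q}
|Q_1|+|Q_2|+|G''f^2|+|G'f|\lesssim1+|z|.
\end{equation}
Finally, we introduce a dissipation and a remainder,
\begin{align*}
\cD_\alpha&:=\rho^s|D^2u|^2+\rho^{s-2}|\nabla u|^4+e^{-1/\delta}\rho^{\alpha-2}|\nabla u|^6,\\
\cR_\alpha&:=|\log\delta|\,\chi\,\rho^{s-2}(\rho+|u|)^4+e^{-1/\delta}\rho^{\alpha-2}(\rho+|u|)^6 .
\end{align*}

\begin{lemma}\label{lem:entreg}
Let $\varphi\in C^\infty(\Om)$ be positive and let $\delta$ be small, depending on $\alpha$. Almost surely, for all $t_1\le t_2$,
\begin{equation}\label{eq:entreg}
\Big[\int G(u(t))\varphi-N_t^{\alpha,\delta}(\varphi)\Big]_{t=t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int\big(c_\alpha\varphi\,\cD_\alpha-C_\alpha\rho^{\alpha+n}\Theta(\varphi)-C_{\alpha,\varphi}\cR_\alpha\big).
\end{equation}
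Here $c_\alpha>0$ depends only on $\alpha,n,d$, we have $C_\alpha=C(n,d)\,s^{-1}(1-s)^{-3}(1-\alpha)^{-3}$, and $C_{\alpha,\varphi}=0$ for constant $\varphi$.
\end{lemma}

\begin{proof}
We mollify \eqref{eq:reg} in space, apply It\^o's formula to $\int G(\cdot)\varphi$, and remove the mollification. This is legitimate for the following reasons. The derivatives of $G$ of order at least two are bounded, so $G'$ evaluated at the mollified solution converges to $G'(u)$ in $L^2(0,T;H^2)\cap L^6(0,T;W^{1,6})$. The drift $-\Delta X+\div Y$ lies in the dual of this space. The noise coefficients lie in $L^2(\Om_T;\ell^2)$.

By \textbf{(B1)}, $\sum_k(\div(f\psi_k))^2=(f')^2|\nabla u|^2+f^2\Psi$. The first summand cancels against the corresponding contribution of $\frac{\sigma^2}2\div((f')^2\nabla u)$, and the terms containing $\sigma$ add up to $N^{\alpha,\delta}(\varphi)$. Set $g:=-mG''>0$ and $H:=mG'$. By Lemma~\ref{lem:ibp} and density, the remaining terms equal $\int_{t_1}^{t_2}\int(E_1+E_2)$ with
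\begin{align*}
E_1={}&\tfrac13\varphi\big(g(\Delta u)^2+2g|D^2u|^2-g''|\nabla u|^4\big)-\Delta u\big(H'\nabla u\cdot\nabla\varphi+H\Delta\varphi\big)\\
&+\tfrac13\big(g\Delta u\nabla u+2gD^2u\nabla u-g'|\nabla u|^2\nabla u\big)\cdot\nabla\varphi,\\
E_2={}&|G''|\varphi\,\cA\cdot\nabla u-G'\cA\cdot\nabla\varphi .
\end{align*}
Where $2\delta\le u\le1/\delta$, we have $g=\alpha(1-\alpha)u^s$, $H=\alpha u^{s+1}$, and $-g''=s(1-s)gu^{-2}>0$. There, Young's inequality yields
\[
E_1\ge c_\alpha\varphi\big(u^s|D^2u|^2+u^{s-2}|\nabla u|^4\big)-C_\alpha u^{s+2}\Theta(\varphi).
\]
Elsewhere $\chi=1$, and the bounds $|g^{(j)}|\lesssim\rho^{s-j}$, $|H'|\lesssim\rho^s$, $|H|\lesssim\rho^s(\rho+|u|)$ give
\[
E_1\ge c\varphi\rho^s|D^2u|^2-C\varphi\rho^{s-2}|\nabla u|^4-C_{\alpha,\varphi}\rho^{s-2}(\rho+|u|)^4 .
\]
Finally, by \eqref{eq:G} and Young's inequality,
\[
E_2\ge c\varphi\big(|\log\delta|\,\chi\rho^{s-2}|\nabla u|^4+e^{-1/\delta}\rho^{\alpha-2}|\nabla u|^6\big)-C_{\alpha,\varphi}\cR_\alpha .
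\]
For $|\log\delta|$ large, these three estimates imply \eqref{eq:entreg}.
\end{proof}

\begin{proposition}\label{prop:apriori}
For $\alpha\in I_n$, $p,T<\infty$, and small $\delta$,
\begin{equation}\label{eq:apriori}
\Big\|\sup_{t\le T}\int\big(|u|+\rho^{\alpha-2}u^2\big)+\int_{\Om_T}(\cD_\alpha+\rho^q)\Big\|_{\Omega,p}\le C.
\end{equation}
Moreover, $\E\int_{\Om_T}\cR_\alpha\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
The random variable $X:=\sup_{t\le T}\int\rho^{\alpha-2}u^2$ has finite moments by Lemma~\ref{lem:reg}. We have $\|u_-\|_{L^2}^2\le\delta^{2-\alpha}X$. Since the mean is conserved, $\int(|u|+\rho)\lesssim1+X^{1/2}$. Take $\varphi=1$ and $t_1=0$ in \eqref{eq:entreg}. Using $G(u_{0,\delta})\ge0$, \eqref{eq:G}, \eqref{eq:Q}, and the Burkholder--Davis--Gundy inequality, we find
\[
\Big\|X+\int_{\Om_T}\cD_\alpha\Big\|_{\Omega,p}\lesssim1+\|X\|_{\Omega,p}^{1/2}.
\]
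The bound on $\rho^q$ follows from the case $\alpha=\alpha_*$ and \eqref{eq:GN} with $z=\rho(u)$. This proves \eqref{eq:apriori}.

We turn to $\cR_\alpha$. On $\{u\le3\delta\}$, we apply the interpolation inequality
\[
\|v\|_{L^4}^4\lesssim\lambda\|\nabla v\|_{L^4}^4+\lambda^{-d/4}\|v\|_{L^2}^4,\qquad0<\lambda\le1,
\]
with $v=u_-$ and $\lambda=\delta^{n-\alpha}$. As $\delta^{s-2}\|u_-\|_{L^2}^4\le\delta^{n-\alpha}X^2$, we obtain
\[
\E\int_{\Om_T}\delta^{s-2}(\delta+u_-)^4\lesssim\delta^{s+2}+\delta^{(n-\alpha)/2}.
\]
On $\{u\ge\frac1{2\delta}\}$, the function $v=(u-\frac1{4\delta})_+$ satisfies $\rho^{s-2}(\rho+u)^4\lesssim\delta^{4/d}\delta^{2-s}v^{4+4/d}$. Everywhere, $\delta^{2-s}|\nabla v|^4\lesssim\cD_\alpha$. By \eqref{eq:GN} with $l=4$, this region contributes $O(\delta^{4/d})$. Both bounds tend to zero even after multiplication by $|\log\delta|$. Lastly, \eqref{eq:GN} with $z=|u|$ and $l=4$ gives $\E\int_{\Om_T}u^6\lesssim\delta^{-2}$, so the second summand of $\cR_\alpha$ is exponentially small.
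\end{proof}

\subsection{H\"older continuity in time}
With $Q(z):=\int_\delta^z(f')^2$, equation \eqref{eq:reg} reads
\begin{equation}\label{eq:weakreg}
\mathrm d\pair u\varphi=\Big(\cB_m(u,\varphi)-\int\cA\cdot\nabla\varphi+\frac{\sigma^2}2\int Q\Delta\varphi\Big)\dd t-\sigma\sum_k\int f\psi_k\cdot\nabla\varphi\dd\beta_k .
\end{equation}
The integrand of $\cB_m$ is bounded by $C\|\varphi\|_{C^3}F(\rho,\nabla u)$. Let $a:=2/(2-\theta)\in(1,\frac65)$. By \eqref{eq:F} and H\"older's inequality, every measurable set $E\subset\Om_T$ satisfies
\begin{equation}\label{eq:equi}
\|F(\rho,\nabla u)\|_{L^a(E)}\lesssim\Big(\int_{\Om_T}(\cD_{\alpha_*}+\rho^q+\rho)\Big)^{1-\theta}\|\rho\|_{L^2(E)}^\theta .
\end{equation}

\begin{lemma}\label{lem:time}
For all $p,T<\infty$, we have $\cA(u_\delta,\nabla u_\delta)\to0$ in $L^p(\Omega;L^a(\Om_T))$. Moreover, for some $\lambda>0$, the family $u_\delta$ is bounded in
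\[
L^p\big(\Omega;C^\lambda([0,T];H^{-5})\cap L^4(0,T;W^{1,4/3})\big).
\]
\end{lemma}

\begin{proof}
On $E=\{\chi\neq0\}$ we have $\rho^2\lesssim\delta^2+\delta^{q-2}\rho^q$. So the first part of $\cA$ vanishes in the limit by \eqref{eq:equi} and \eqref{eq:apriori}. The $L^{6/5}$-norm of the second part is at most $Ce^{-1/(6\delta)}(\delta^{-2}\int_{\Om_T}\cD_{\alpha_*})^{5/6}$. Since $Q\lesssim\rho^{n-1}$, the drift in \eqref{eq:weakreg} is bounded in $L^a(0,T;H^{-5})$ in all moments. Similarly, $\int f\le\int\rho^{n/2}$ is bounded in $L^{2q/n}(0,T)$, and $2q/n>2$. The H\"older bound follows from the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. Finally, $\|\nabla u\|_{L^{4/3}}^4\le(\int\cD_\alpha)(\int\rho^{1-s/2})^2$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Compactness}
By Lemma~\ref{lem:time} and \cite{Si}, the laws of $u_\delta$ are tight in $C([0,\infty);H^{-6})\cap L^1_{\mathrm{loc}}([0,\infty);L^1)$. By Skorokhod's theorem we may assume that $u_\delta$ and its Brownian motions converge almost surely to some $u$ and $(\beta_k)_k$ along a sequence $\delta\to0$. Equation \eqref{eq:reg} and the estimates above are preserved by equality of laws. Independence of the Brownian increments from the past is preserved in the limit. So the $\beta_k$ are independent Brownian motions for the augmented filtration generated by $(u,(\beta_k)_k)$.

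Since $\|(u_\delta)_-\|_{L^2}\to0$, the limit is a weakly continuous process of nonnegative measures of mass $M$. By Vitali's theorem, $u_\delta\to u$ in $L^1(\Omega\times\Om_T)$ and $\rho(u_\delta)\to u$ in $L^p(\Omega\times\Om_T)$ for $p<q$. The bound $|\nabla\rho^{(\alpha+n)/4}|^4\lesssim\cD_\alpha$ and lower semicontinuity give Definition~\ref{def:sol}(i).

\subsection{Convergence of the deterministic terms}
For $H\in C_c^\infty((0,\infty))$, the functions $H(u_\delta)$ are bounded in $L^2(\Omega\times(0,T);H^2)$ by \eqref{eq:apriori}, and they converge in $L^2(\Omega\times\Om_T)$. By interpolation, their gradients converge in $L^2$. Hence $\nabla u_\delta\to\nabla u$ almost everywhere on $\{u>0\}$ along a subsequence. By \eqref{eq:equi}, the integrands of $\cB_m(u_\delta,\varphi)$ are uniformly integrable, and their integral over $\{u=0\}$ tends to zero. Therefore $\cB_m(u_\delta,\varphi)\to\cB(u,\varphi)$ in $L^1(\Omega\times(0,T))$.

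Next, $G(u_\delta)\to u^\alpha$ in $L^1(\Omega\times\Om_T)$. Indeed, $G(z)=z^\alpha$ on $[2\delta,1/\delta]$. Choose $\eps>0$ with $\alpha\pm\eps\in I_n$. Outside this interval, \eqref{eq:G} gives
\[
|G|\lesssim\delta^\alpha+\delta^\eps\big(\rho^{\alpha-\eps-2}+\rho^{\alpha+\eps-2}\big)z^2,
\]
and \eqref{eq:apriori} applies with the exponents $\alpha\pm\eps$.

\subsection{Convergence of the stochastic integrals}
The functions $f$, $Q$, $Q_1$, $Q_2$, $G'f$, and $G''f^2$ converge locally uniformly to
\[
z_+^{n/2},\quad\tfrac{n^2}{4(n-1)}z_+^{n-1},\quad a_1z_+^{(\alpha+s)/2},\quad a_2z_+^s,\quad\alpha z_+^{(\alpha+s)/2},\quad-\alpha(1-\alpha)z_+^s,
\]
respectively. By \eqref{eq:Q} and the bounds $f\le\rho^{n/2}$, $Q\lesssim\rho^{n-1}$, their compositions with $u_\delta$ converge in $L^1(\Omega\times\Om_T)$. The stochastic integrands are moreover bounded in $L^p(\Omega\times(0,T);\ell^2)$ for some $p>2$, so they converge for $p=2$. Thus $N^{\alpha,\delta}(\varphi)\to N^\alpha(\varphi)$, and the terms containing $\sigma$ in \eqref{eq:weakreg} converge to $N^1(\varphi)$, in probability in $L^2(0,T)$.

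\begin{proof}[Proof of Theorem~\ref{th:exist}]
Fix $\alpha\in I_n$ and a countable dense set of test functions. Along a subsequence, the convergences above and that of $\int\cR_\alpha$ hold almost surely for almost all times. Then \eqref{eq:weakreg} yields \eqref{eq:weak}, for all $t$ by continuity. Fatou's lemma and \eqref{eq:entreg} yield \eqref{eq:ent}. Both statements extend to all admissible $\varphi$ by density.
\end{proof}

\section{Local estimates}\label{sec:local}

From now on, $u$ is an arbitrary entropy martingale solution and $w:=w_{\alpha_*}$. Fix $x\in\Om$, $r\in(0,\frac18]$, $t_0\ge0$, and $h,\tau>0$. We consider the stopping time
\begin{equation}\label{eq:S}
S:=(t_0+\tau)\wedge\inf\{t\ge t_0:u(t)(B_{4r}(x))>hr^d\}
\end{equation}
and the dimensionless numbers
\[
\mu:=\frac{\tau h^n}{r^4},\qquad\nu:=\frac{\sigma^2\tau h^{n-2}}{r^2}.
\]

\begin{proposition}\label{prop:key}
There is $\theta>0$ such that, for all $p\in[1,\infty)$,
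\begin{equation}\label{eq:key1}
\Big\|r^{-4}\int_{t_0}^S\!\int_{B_{2r}(x)}F(u,r\nabla u)\Big\|_{\Omega,p}\le C_p\,hr^d\,\mu^\theta(1+\mu+\nu).
\end{equation}
If $n>2$, then also
\begin{equation}\label{eq:key2}
\Big\|\sigma^2r^{-2}\int_{t_0}^S\!\int_{B_{2r}(x)}u^{n-1}\Big\|_{\Omega,p}\le C_p\,hr^d\,\nu^\theta(1+\mu+\nu).
\end{equation}
The constants do not depend on $x,r,t_0,h,\tau,\sigma$, or $u_0$.
\end{proposition}

It is crucial that \eqref{eq:key2} does not deteriorate as $\mu\to0$.

For the proof, we replace $u$ by $h^{-1}u(t_0+\tau\,\cdot\,,x+r\,\cdot\,)$. In \eqref{eq:weak} and \eqref{eq:ent}, this multiplies $\cB$, $c_\alpha$, and $C_\alpha$ by $\mu$, and it replaces $\sigma^2$ by $\nu$. The new fields $\psi_k(x+r\,\cdot\,)$ satisfy \textbf{(B1)}, their $C^1$-norms are no larger than before, and $\Psi\lesssim r^2$. Now $S\le1$, and there is nothing to prove on $\{S=0\}$. On $\{S>0\}$, lower semicontinuity gives
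\begin{equation}\label{eq:mass1}
u(t)(B_4)\le1\qquad\text{for }0\le t\le S.
\end{equation}

\subsection{The capillary flux}

\begin{proof}[Proof of \eqref{eq:key1}]
Write $l:=\alpha_*+n$. Let $\eta\in C_c^\infty(B_4;[0,1])$ equal $1$ on $B_3$, and put $z:=u\eta^{k/l}$. The number $a:=(l-1)/(q-1)$ satisfies $aq<l$. So for a large integer $k$ we have $\eta^{k-4}u^l\le(z^q)^au^{1-a}$. H\"older's inequality, \eqref{eq:mass1}, and \eqref{eq:GN} give
\[
\int\eta^{k-4}u^l\le\Big(\int z^q\Big)^a,\qquad\int z^q\lesssim\int\eta^k|\nabla w|^4+\int\eta^{k-4}u^l .
\]
Since $a<1$, it follows that, for every $\lambda>0$,
\[
\int z^q\lesssim1+\int\eta^k|\nabla w|^4,\qquad\int\eta^{k-4}u^l\le\lambda\int\eta^k|\nabla w|^4+C_\lambda .
\]
We use \eqref{eq:ent} with $\varphi=\eta^k$, for which $\Theta(\varphi)\lesssim\eta^{k-4}$, and let $t_1\searrow0$, $t_2\nearrow S$. For $\alpha\in I_n$, the exponents $\alpha$, $s$, and $(\alpha+s)/2$ are less than one. By \eqref{eq:mass1}, any fixed $\varphi\in C_c^\infty(B_4)$ therefore satisfies $|\int u^\alpha\varphi|\lesssim1$ up to time $S$, as well as
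\begin{equation}\label{eq:Nbound}
\|N^\alpha_S(\varphi)\|_{\Omega,p}\lesssim\nu+\sqrt\nu .
\end{equation}
Choosing $\lambda$ small, we conclude that
\begin{equation}\label{eq:D}
D:=\mu\int_0^S\!\!\int_{B_3}\big(|\nabla w|^4+u^q+1\big)\qquad\text{satisfies}\qquad\|D\|_{\Omega,p}\lesssim1+\mu+\nu .
\end{equation}
By \eqref{eq:F}, \eqref{eq:mass1}, and H\"older's inequality, $\mu\int_0^S\int_{B_2}F(u,\nabla u)\lesssim\mu^\theta D^{1-\theta}$. This gives \eqref{eq:key1}.
\end{proof}

\subsection{Dissipation generated by the noise}

\begin{proof}[Proof of \eqref{eq:key2}]
Let $b:=1$ if $d=1$. If $d=2$, fix $b\in(\frac12,\frac{7-2n}4)$. This interval is nonempty and contained in $I_n$ because $2<n<\frac52$. In this proof, $s,a_1,a_2$ are the numbers \eqref{eq:coeff} for $\alpha=b$. We put $e:=b+s$, so that $n-1<e<q$. For $d=2$ we also have $e<\frac32$ and $e/2<s<1$.

Let $\eta\in C_c^\infty(B_{5/2};[0,1])$ equal $1$ on $B_2$, and let $\zeta:=\eta^k$ with a large integer $k$. We claim that
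\begin{equation}\label{eq:U}
U:=\nu\int_0^S\!\!\int\zeta^2u^e\qquad\text{satisfies}\qquad\|U\|_{\Omega,p}\lesssim1+\mu+\nu .
\end{equation}
This suffices. Indeed, H\"older's inequality and \eqref{eq:mass1} give $\nu\int_0^S\int_{B_2}u^{n-1}\le\nu^{1-a}U^a$ with $a=(n-2)/(e-1)<1$. Together with \eqref{eq:U}, this yields \eqref{eq:key2} for every $\theta\le1-a$.

Error terms will be measured by
\[
H(t):=1+\int\eta^{k-2}u^{n-1}\quad\text{if }d=1,\qquad H(t):=1\quad\text{if }d=2.
\]
Since $n<3$, for large $k$ we have $\eta^{k-2}u^{n-1}\le(\zeta^2u^n)^{\frac{n-2}{n-1}}u^{\frac1{n-1}}$. Hence, in both cases,
\begin{equation}\label{eq:H}
H\le\lambda\int\zeta^2u^e+C_\lambda\qquad\text{for every }\lambda>0.
\end{equation}

\smallskip\noindent\underline{\textbf{Step 1:}} It\^o's formula.
If $d=1$, then $v:=u$ equals $N^1+P$ with the absolutely continuous $H^{-5}$-valued process $P_t=u(0)+\mu\int_0^t\cB(u,\cdot)$.

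If $d=2$, we test \eqref{eq:ent} with $2\pm\varphi$, where $\|\varphi\|_{C^2}\le1$. This gives
\[
|P^b_{t_2}(\varphi)-P^b_{t_1}(\varphi)|\le2\big(P^b_{t_2}(1)-P^b_{t_1}(1)\big)+C\mu\int_{t_1}^{t_2}\!\!\int u^{b+n}.
\]
Thus $P^b$ agrees for almost all times with a right-continuous adapted process $P$ of locally finite variation in $H^{-4}$. This process satisfies \eqref{eq:ent} for all $t_1\le t_2$. Set $v:=N^b+P$. Then $v(t)=u(t)^b$ for almost all $t$, and each $v(t)$ is a distributional limit of functions $u(t')^b$ with $t'\searrow t$. By weak continuity of $u$ and \eqref{eq:mass1}, we have $v(t)\ge0$ and $\|v(t)\|_{L^{1/b}(B_3)}\le1$ for all $t\le S$.

We regard $V:=\zeta v$ as defined on $\R^d$. Let $p_\eps$ be the heat kernel, $\Gamma_\eps:=(1-\Delta)^{-1}p_\eps$, and $\phi:=\Gamma_\eps*V$. Then $\Delta\phi=\phi-p_\eps*V$. Uniformly in $\eps$ and $t\le S$, we have
\begin{equation}\label{eq:phi}
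\|\phi\|_{W^{1,\infty}}\lesssim1\quad\text{if }d=1,\qquad\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^{2/(2b-1)}}\lesssim1\quad\text{if }d=2.
\end{equation}
In the second case we used that $\phi$ is bounded in $W^{2,1/b}(\R^2)$. The noise coefficients of $V$ are $\sqrt\nu\,g_k$, where
\[
g_k=a_1\div(g\psi_k)+R_k,\qquad g:=\zeta u^{e/2},\qquad R_k:=u^{e/2}\big((b-a_1)\zeta\div\psi_k-a_1\psi_k\cdot\nabla\zeta\big).
\]
It\^o's formula for the quadratic functional $I:=\pair V\phi$ reads
\begin{equation}\label{eq:Ito}
I(S)-I(0)=\nu\int_0^S(A_1+A_2)+\cM_S+\Pi
\end{equation}
with
\begin{align*}
A_1&=\int u^s\big(a_2\Delta(\zeta\phi)-b(1-b)\Psi\zeta\phi\big),&A_2&=\sum_k\pair{g_k}{\Gamma_\eps*g_k},\\
\cM_t&=2\sqrt\nu\sum_k\int_0^t\pair{g_k}\phi\dd\beta_k,&\Pi&=\int_{(0,S]}\pair{\mathrm dP_t}{\zeta(\phi_{t-}+\phi_t)}.
\end{align*}
By \eqref{eq:phi}, $0\le I\lesssim1$ on $[0,S]$.

\smallskip\noindent\underline{\textbf{Step 2:}} The terms due to the noise.
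From \eqref{eq:phi} and \eqref{eq:mass1} we obtain
\[
A_1\le-a_2\int\zeta u^s\,(p_\eps*V)+CH,\qquad\sum_k\pair{g_k}\phi^2+\sum_k\|R_k\|_{H^{-1}}^2+\|g\|_{L^1}^2\lesssim H.
\]
For $d=2$, this follows from H\"older's inequality, since $s+(b-\frac12)<1$ and $e/2<s$, and from the embedding $L^{2/e}\subset H^{-1}$. For $d=1$, we use $L^1\subset H^{-1}$ and $(\int\eta^{k-1}u^{n/2})^2\le\int\eta^{2k-2}u^{n-1}$. Next, Lemma~\ref{lem:kernel} gives
\[
A_2\le(a_1^2+\lambda)\int\zeta^2u^e+C_\lambda H\qquad\text{for every }\lambda>0.
\]
Put $U_\eps:=\nu\int_0^S\int\zeta u^s(p_\eps*V)$. Inserting these bounds and \eqref{eq:H} into \eqref{eq:Ito}, we find
\begin{equation}\label{eq:Ueps}
a_2U_\eps\le(a_1^2+2\lambda)U+C_\lambda(1+\nu)+|\cM_S|+\Pi,\qquad\|\cM_S\|_{\Omega,p}\lesssim\|\nu+U\|_{\Omega,p}^{1/2}.
\end{equation}

\smallskip\noindent\underline{\textbf{Step 3:}} The term due to surface tension.
We show that, uniformly in $\eps$,
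\begin{equation}\label{eq:Pi}
\|\Pi_+\|_{\Omega,p}\lesssim1+\mu+\nu .
\end{equation}

Let $d=1$. Young's inequality gives $|u_x|^{q/2}\lesssim|w_x|^4+u^q$. Define $Y\ge1$ by $Y^q=\int_{B_3}(|w_x|^4+u^q+1)$. Convolution with $p_\eps$ is a contraction on Lebesgue spaces. So on $B_3$,
\[
\|u\|_{L^q}+\|\phi_{xx}\|_{L^q}\lesssim Y,\qquad\|u_x\|_{L^{q/2}}+\|\phi_{xxx}\|_{L^{q/2}}\lesssim Y^2.
\]
As $n+4<q$, H\"older's inequality yields $|\cB(u,\zeta\phi)|\lesssim Y^{n+4}\le Y^q$. Thus $|\Pi|\lesssim D$, and \eqref{eq:Pi} follows from \eqref{eq:D}.

Let $d=2$. Pathwise, $\Pi$ is the limit of the sums $\sum_i\pair{P_{t_{i+1}}-P_{t_i}}{\zeta\bar\phi_i}$, where $\bar\phi_i:=\phi_{t_i}+\phi_{t_{i+1}}$, along partitions of $[0,S]$ with vanishing mesh size. Let $\eta_1\in C_c^\infty(B_3;[0,1])$ equal $1$ on $B_{5/2}$, and choose a constant $L\ge1+2\sup\|\phi\|_{L^\infty}$. The function $\varphi_i:=L\eta_1^4-\zeta\bar\phi_i$ is nonnegative, and it is at least $1$ on $B_{5/2}$. Hence
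\[
\Theta(\varphi_i)\lesssim\mathbf 1_{B_3}\big(1+|\nabla\bar\phi_i|^4+|D^2\bar\phi_i|^2\big).
\]
Since \eqref{eq:ent} holds pathwise for all test functions, we may apply it with $\varphi_i$ on $[t_i,t_{i+1}]$ and sum over $i$. For fixed $\eps$, the process $\phi$ is bounded and c\`adl\`ag in $C^2$. So dominated convergence gives
\[
\Pi\le L\pair{P_S-P_0}{\eta_1^4}+C\mu\int_0^S\!\!\int_{B_3}u^{b+n}\big(1+|\nabla\phi|^4+|D^2\phi|^2\big).
\]
The first term is at most $C+L|N^b_S(\eta_1^4)|$, which is controlled by \eqref{eq:Nbound}. With $l:=(n+3b)/b$, the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
\[
\|\nabla\phi\|_{L^{2l}}^2\lesssim\|\phi\|_{L^\infty}\|D^2\phi\|_{L^l},\qquad\|D^2\phi\|_{L^l}\lesssim\|\zeta u^b\|_{L^l}
\]
for almost all $t$. Thus the second term is at most $C\mu\int_0^S\int_{B_3}(1+u^{n+3b})$. This is bounded by $CD$, because $3b<\frac94<\alpha_*+2$. So \eqref{eq:Pi} holds.

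\smallskip\noindent\underline{\textbf{Step 4:}} Conclusion.
By Fatou's lemma, $\|U\|_{\Omega,p}\le\liminf_{\eps\to0}\|U_\eps\|_{\Omega,p}$. Moreover, $\|U\|_{\Omega,p}$ is finite since $e<q$. By \eqref{eq:gap} we may choose $\lambda$ with $a_1^2+2\lambda<a_2$. Then \eqref{eq:Ueps} and \eqref{eq:Pi} imply \eqref{eq:U}.
\end{proof}

\section{Propagation of the support}\label{sec:prop}

\subsection{Iteration over scales}
Put $\varrho_j:=8^{-j}$. For a closed set $Z$, let $Z_j\subset Z$ be a maximal set of points with mutual distances at least $\varrho_j/2$. The balls $B_{\varrho_j/2}(x)$, $x\in Z_j$, cover $Z$, and $\#Z_j\lesssim(1+\operatorname{diam}Z/\varrho_j)^d$. In particular,
\begin{equation}\label{eq:nest}
\text{for every }x\in Z_{j+1}\text{ there is }x'\in Z_j\text{ with }B_{4\varrho_{j+1}}(x)\subset B_{\varrho_j}(x').
\end{equation}
We call a sequence of positive numbers $(h_j)_{j\ge0}$ \emph{admissible} for $Z$ if, for some $\Lambda\ge1$ and all $j$,
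\[
h_0\ge M,\qquad h_j\le\Lambda h_{j+1},\qquad\sup_{x\in Z}u_0(B_{2\varrho_j}(x))\le\tfrac12h_j\varrho_j^d .
\]

\begin{proposition}\label{prop:iter}
Let $n>2$, $\tau>0$, and let $(h_j)$ be admissible for $Z$. Let $E_J$ be the event that $u(t)(B_{\varrho_j}(x))\le h_j\varrho_j^d$ for all $t\le\tau$, $j\le J$, and $x\in Z_j$. Then, for all $p\in[1,\infty)$,
\begin{equation}\label{eq:iter}
\Prob(\Omega\setminus E_J)\le C_{p,\Lambda}\sum_{j<J}\#Z_{j+1}\Big(\frac\tau{\ts(\varrho_j,h_j)}\Big)^p .
\end{equation}
If $h_j\to0$, then $\Prob(T(Z)<\tau)$ is bounded by the right-hand side with $J=\infty$.
\end{proposition}

\begin{proof}
The event $E_0$ is certain. Let $x\in Z_{j+1}$, $r:=\varrho_{j+1}$, $h:=8^dh_j$, and $t_0:=0$. By \eqref{eq:nest}, the stopping time \eqref{eq:S} equals $\tau$ on $E_j$. Also, $\mu+\nu\lesssim\tau/\ts(\varrho_j,h_j)$.

Use \eqref{eq:weak} with $\varphi\in C_c^\infty(B_{2r}(x);[0,1])$ such that $\varphi=1$ on $B_r(x)$ and $|D^i\varphi|\lesssim r^{-i}$. Up to time $S$, the drift terms are controlled by the quantities in \eqref{eq:key1} and \eqref{eq:key2}. By the Cauchy--Schwarz inequality, the quadratic variation of the martingale is at most $Chr^d\sigma^2r^{-2}\int_0^S\int_{B_{2r}(x)}u^{n-1}$. So if $\mu+\nu\le1$,
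\[
\Big\|\sup_{t\le S}|\pair{u(t)-u_0}\varphi|\Big\|_{\Omega,2p/\theta}\lesssim hr^d(\mu+\nu)^{\theta/2}.
\]
If $E_j$ occurs and the bound for $B_r(x)$ fails, this supremum exceeds $\frac12h_{j+1}r^d$. By Markov's inequality, this has probability at most $C_{p,\Lambda}(\mu+\nu)^p$. That bound is trivial if $\mu+\nu>1$. Summation over $x$ and $j$ gives \eqref{eq:iter}. On $\bigcap_JE_J$ we have $u(t)(Z)\le\#Z_j\,h_j\varrho_j^d\lesssim h_j$ for all $t\le\tau$ and all $j$. This proves the last assertion.
\end{proof}

\subsection{Waiting times}
In this subsection, constants may depend on $\sigma$, $A$, $M$, $\gamma$, and $\kappa$. Under \eqref{eq:flat}, the sequence $h_j=A'\varrho_j^\gamma$ with $A':=M+2^{d+\gamma+1}A$ is admissible for every closed subset of $Z$. Note that
\begin{equation}\label{eq:tsflat}
\ts(\varrho,h)\ge c\,\varrho^2h^{2-n}\qquad\text{whenever }h\le A'\varrho .
\end{equation}

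\begin{proof}[Proof of Theorem~\ref{th:wait}]
(a) With $h_j=A'\varrho_j^\gamma$, Proposition~\ref{prop:iter} gives
\[
\Prob(T(Z)<\tau)\lesssim\tau^p\sum_j\varrho_j^{p(\gamma(n-2)-2)-d}.
\]
The series converges for large $p$, and it suffices to consider such $p$.

\smallskip
(b) We drop the index $i$ and write $\omega_0:=2-\gamma(n-2)>0$, $\tau_0:=r^{\omega_0}$, and $T:=T(B_{\kappa r}(y))$.

\smallskip\noindent\underline{\textbf{Step 1:}} Lower bound on $T$.
By \eqref{eq:flat} and a covering argument, $u_0(Z)=0$. So the sequence
\[
h_j:=A'\varrho_j^\gamma\min\{1,2\varrho_j/(\kappa r)\}^{\gamma_*}
\]
is admissible for the closure of $B_{\kappa r}(y)$, with $\Lambda$ independent of $r$. By \eqref{eq:tsflat},
\[
\ts(\varrho_j,h_j)\ge c\,\tau_0\max\big\{(\varrho_j/r)^{\omega_0},(r/\varrho_j)^{\gamma(n-2)}\big\}.
\]
The nets have at most $C(1+r/\varrho_j)^d$ points. So for large $p$, Proposition~\ref{prop:iter} gives $\Prob(T<\tau_0/K)\lesssim K^{-p}$, uniformly in $r$.

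\smallskip\noindent\underline{\textbf{Step 2:}} Surface tension is negligible.
Fix $K\ge1$ and $L\ge8$, and let $r$ be small. Apply \eqref{eq:iter} to the set $\{x\}$ with $h_j=A'\varrho_j^\gamma$, $p=1$, $\tau=K\tau_0$, and $J$ such that $Lr\le\varrho_J<8Lr$. Except with probability $CKL^{-\omega_0}$, the mass in $B_{8r}(x)$ stays below $C_Lr^{d+\gamma}$ up to time $K\tau_0$. Let $S$ be the stopping time \eqref{eq:S} with radius $2r$, $h=C_Lr^\gamma$, $t_0=0$, and $\tau=K\tau_0$. Then
\[
\Prob(S<K\tau_0)\le CKL^{-\omega_0},\qquad\nu\le C_{K,L},\qquad\mu\le C_{K,L}\,r^{2\gamma-2}.
\]
For a large integer $k$, consider
\[
\varphi(z):=\big(9-|z-y|^2/r^2\big)_+^k,\qquad Y_t:=\pair{u(t)}\varphi .
\]
The function $\varphi$ is supported in $B_{4r}(x)$ and is at least $1$ on $B_r(x)$. Hence $Y_0\ge\kappa r^{d+\gamma}$. Since $\gamma>1$, \eqref{eq:key1} implies
\begin{equation}\label{eq:negl}
Y_0^{-1}\,\E\int_0^S|\cB(u,\varphi)|\to0\qquad\text{as }r\to0.
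\end{equation}

\smallskip\noindent\underline{\textbf{Step 3:}} Upper bound on $T$.
For $\alpha=1$ we have $a_1=1<a_2$. Fix $\lambda\in(0,n-2)$ with $1+2\lambda<a_2$. On $\{\varphi>0\}\setminus B_{\kappa r}(y)$, a direct computation gives
\[
\Delta\varphi\ge\Big(1-\frac C{k\kappa^2}\Big)\frac{|\nabla\varphi|^2}\varphi,\qquad\frac{|\nabla\varphi|^2}\varphi\ge cr^{-2}\varphi .
\]
Put $X:=\int u^{n-1}|\nabla\varphi|^2/\varphi$. If $k$ is large, these inequalities and Jensen's inequality show that, for $t<T$,
\[
a_2\int u^{n-1}\Delta\varphi\ge(1+2\lambda)X,\qquad X\ge cr^{-2}Y(Y/r^d)^{n-2}.
\]
By \textbf{(B1)} and the inequalities of Minkowski and Cauchy--Schwarz, the martingale part $\cM$ of $Y$ satisfies
\[
\mathrm d\langle\cM\rangle\le\sigma^2\Big(\int u^{n/2}|\nabla\varphi|\Big)^2\dd t\le\sigma^2XY\dd t .
\]
Let $\eps\in(0,1)$ and $S':=T\wedge S\wedge\inf\{t:Y_t\le\eps Y_0\}$. On $[0,S']$, It\^o's formula yields
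\[
\mathrm dY^{-\lambda}\le-\lambda Y^{-\lambda-1}\big(\cB(u,\varphi)\dd t+\mathrm d\cM\big)-\tfrac12\lambda^2\sigma^2Y^{-\lambda-1}X\dd t .
\]
We multiply by $Y_0^\lambda$, take expectations, and use \eqref{eq:negl}. This gives
\[
\limsup_{r\to0}\Big(\E\big[(Y_{S'}/Y_0)^{-\lambda}\big]+c\,\eps^{n-2}\,\E[S']/\tau_0\Big)\le1
\]
with $c$ independent of $K$, $L$, and $\eps$. If $T>K\tau_0$, then $S<K\tau_0$, or $Y_{S'}=\eps Y_0$, or $S'=K\tau_0$. Therefore
\[
\limsup_{r\to0}\Prob(T>K\tau_0)\le CKL^{-\omega_0}+\eps^\lambda+C\eps^{2-n}K^{-1}.
\]
Letting $L\to\infty$, then $K\to\infty$, and then $\eps\to0$ proves the upper bound. Finally, $T(Z)\le T$ and $T\to0$ in probability, so $T(Z)=0$ almost surely.
\end{proof}

\subsection{Spreading of droplets}

\begin{proof}[Proof of Theorem~\ref{th:drop}]
Let $Z:=\{r\le|x-x_0|\le2r\}$. Test \eqref{eq:weak} with a nonnegative function which vanishes on $B_r(x_0)$ and equals $1$ outside $B_{2r}(x_0)$. Its derivatives are supported in $Z$, so no mass crosses $Z$ while $Z$ is dry. Hence $T_r=T(Z)$. The sequence
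\[
h_j:=2M\varrho_j^{-d}\min\{1,4\varrho_j/r\}^{d+\gamma_*+1}
\]
is admissible for $Z$ with $\Lambda=8^{\gamma_*+1}$. Since $n\gamma_*>4$, it satisfies
\[
\ts(\varrho_j,h_j)\ge c\,\tau_r\max\{\varrho_j/r,r/\varrho_j\}^{n-2}.
\]
Proposition~\ref{prop:iter} with large $p$ gives the bound on $\Prob(T_r<\eps\tau_r)$. This implies $\E[T_r]\ge c\tau_r$.

For the converse, rescale around $x_0$ as in Section~\ref{sec:local}, with $t_0=0$, $h=Mr^{-d}$, and $\tau=\tau_r$. Then $\mu+\nu\ge1$. Let $S:=(T_r/\tau_r)\wedge t$ for some $t>0$. Before time $S$, the rescaled solution has mass one and vanishes outside $B_1$. By \eqref{eq:GN}, \eqref{eq:F}, and Jensen's inequality, we have
\[
1+\int F(u,\nabla u)\lesssim\int|\nabla w|^4,\qquad1\lesssim\int u^{n-1}.
\]
Use \eqref{eq:weak} with a test function equal to $|y|^2$ on $B_1$, and \eqref{eq:ent} with $\varphi=1$. Recalling that $\Psi\lesssim r^2$ after rescaling, we obtain
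\[
(\mu+\nu)\E[S]\lesssim1+\mu\,\E\int_0^S\!\!\int|\nabla w|^4\lesssim1+\nu r^2\,\E[S].
\]
For $r\le r_0$ the last term is absorbed. So $\E[S]\le C$, and we let $t\to\infty$.
\end{proof}

\subsection{Finite and infinite speed of propagation}

\begin{proof}[Proof of Theorem~\ref{th:speed}(a)]
A closed set $Z$ disjoint from $\supp u_0$ satisfies \eqref{eq:flat} for every $\gamma$. For $n>2$, the claim therefore follows from Theorem~\ref{th:wait}(a).

Let $n=2$. By \textbf{(B2)} and \cite[Chapter 4]{Ku}, the equation $\mathrm d\Phi=-\sigma\sum_k\psi_k(\Phi)\circ\mathrm d\beta_k$ generates a flow of smooth diffeomorphisms $\Phi_t$, which is H\"older continuous in time with every exponent below $\frac12$. For smooth $\zeta$, the function $\varphi_t:=\zeta\circ\Phi_t^{-1}$ solves the associated transport equation. By \textbf{(B1)}, its It\^o form is
\[
\mathrm d\varphi=\tfrac{\sigma^2}2\Delta\varphi\dd t+\sigma\sum_k\psi_k\cdot\nabla\varphi\dd\beta_k .
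\]
Apply It\^o's product rule in $H^{-5}\times H^5$. The martingale terms cancel. The cross variation equals $-\sigma^2\pair u{\Delta\varphi}\dd t$ and cancels the two second-order terms. Hence the measures $\bar u(t)(B):=u(t)(\Phi_t(B))$ satisfy
\begin{equation}\label{eq:lagr}
\pair{\bar u(t)}\zeta=\pair{u_0}\zeta+\int_0^t\cB(u,\varphi).
\end{equation}

Let $\Omega_L$, $L\ge1$, be the event that, on the time interval $[0,1]$, the derivatives of $\Phi_t^{-1}$ of orders one to three are bounded by $L$ and $|\Phi_t-\Phi_{t'}|\le L|t-t'|^{1/3}$. Then $\Prob(\Omega_L)\to1$ as $L\to\infty$. Fix $L$ and let constants depend on it. Let $\tau\le1$ and $h_j:=A'\varrho_j^\gamma$, with $\gamma$ to be chosen. Define $E_j$ as in Proposition~\ref{prop:iter}, with $\bar u$ in place of $u$.

Given $j$, put $r:=\varrho_{j+1}$ and $\ell:=r/(L^2+5L)$. Cover $\Om$ by $C\ell^{-d}$ balls $B_\ell(z)$, and divide $[0,\tau]$ into $\lceil\ell^{-3}\rceil$ intervals of equal length. For each ball and each interval $[t_0,t_1]$, let $S$ be the stopping time \eqref{eq:S} with center $z$, radius $\ell$, duration $t_1-t_0$, and $h\ell^d=h_j\varrho_j^d$. Then $\nu\lesssim1$ and $\mu\lesssim\tau\varrho_j^{2\gamma-1}$. Let $X_j$ be the sum of all the integrals $\int_{t_0}^S\int_{B_\ell(z)}F(u,\nabla u)$. By \eqref{eq:key1},
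\[
\E[X_j]\lesssim\varrho_j^{-d-3}\,h_j\varrho_j^d\,(\tau\varrho_j^{2\gamma-1})^\theta .
\]
Suppose that $\Omega_L\cap E_j$ occurs, and let $x\in Z_{j+1}$. If $B_\ell(z)$ meets $\Phi_t(B_{2r}(x))$ for some $t\in[t_0,t_1]$, then $B_{4\ell}(z)\subset\Phi_{t'}(B_{4r}(x))$ for all $t'\in[t_0,t_1]$, by the choice of $\ell$. In view of \eqref{eq:nest}, the corresponding stopping time equals $t_1$. So \eqref{eq:lagr}, with a cut-off function between $B_r(x)$ and $B_{2r}(x)$, gives
\[
\sup_{t\le\tau}\bar u(t)(B_r(x))\le\tfrac12h_{j+1}r^d+Cr^{-3}X_j .
\]
By Markov's inequality, $\Prob(\Omega_L\cap E_j\setminus E_{j+1})\lesssim\tau^\theta\varrho_j^{\theta(2\gamma-1)-d-6}$. For large $\gamma$ this is summable in $j$. Letting $\tau\to0$ and then $L\to\infty$, we conclude that, almost surely, $u(t)(\Phi_t(Z))=0$ for all small $t$.

We apply this to a closed neighborhood $Z'$ of $Z$ which is still disjoint from $\supp u_0$. Since $Z\subset\Phi_t(Z')$ for small $t$, the claim follows.
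\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:speed}(b)]
Fix $t_1<t_2$, a smooth function $\zeta$ with $|\zeta|\le1$, and $\eps\in(0,\frac12)$. For $\varphi:=1+\eps\zeta$ we have $\Theta(\varphi)\le C_\zeta\eps^2$. As $\alpha+n<q$, inequality \eqref{eq:ent} and continuity in time give
\[
N^\alpha_{t_2}(\varphi)-N^\alpha_{t_1}(\varphi)\le2M^\alpha+C_\alpha C_\zeta\,\eps^2\int_{t_1}^{t_2}\!\!\int(1+u^q).
\]
We multiply by $s$ and let $\alpha\searrow2-n$ along a sequence, so that $s\searrow0$. Then $sa_2\to(2-n)n^2/4>0$ and $u^s\to\mathbf 1_{\{u>0\}}$ in $L^1$. Since $a_1\le n$, all other terms in \eqref{eq:N} are bounded in $L^2(\Omega)$, and they vanish after multiplication by $s$. As $sC_\alpha$ stays bounded, we obtain, almost surely,
\[
\eps\int_{t_1}^{t_2}\!\!\int\mathbf 1_{\{u>0\}}\Delta\zeta\le C\eps^2\int_{t_1}^{t_2}\!\!\int(1+u^q).
\]
Divide by $\eps$, let $\eps\to0$, and replace $\zeta$ by $-\zeta$. The integral on the left vanishes. Using countably many $t_1,t_2,\zeta$, we see that almost surely, for almost every $t$, the function $\mathbf 1_{\{u(t)>0\}}$ is harmonic on the torus and hence constant. Since $M>0$, this constant is $1$.
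\end{proof}

\section{Non-existence for It\^o noise}\label{sec:ito}

\begin{proof}[Proof of Theorem~\ref{th:ito}]
Let $\eps>0$ and $\ell:=\log(u+\eps)$. It\^o's formula and \textbf{(B1)} give, on $[0,S]$,
\begin{equation}\label{eq:log}
\mathrm d\int\ell=-\int\Big(\frac u{u+\eps}J\cdot\nabla\ell+\frac{\sigma^2}2|\nabla\ell|^2+\frac{\sigma^2}2\frac{\Psi u^2}{(u+\eps)^2}\Big)\dd t+\mathrm d\cM,
\end{equation}
where $\mathrm d\cM=\sigma\sum_k\int(\psi_k\cdot\nabla\ell+\frac u{u+\eps}\div\psi_k)\dd\beta_k$. To justify this, convolve the equation with a standard mollifier $\eta$. Only the flux term needs attention when the mollification is removed. Since $d\le2$, Poincar\'e's inequality on small balls gives $(\eta*u^2)^{1/2}\le\eta*u+C\|\nabla u\|_{L^2}$. Hence
\[
\frac{|\eta*(uJ)|}{\eta*u+\eps}\le\big(1+C\eps^{-1}\|\nabla u\|_{L^2}\big)(\eta*|J|^2)^{1/2},
\]
and Vitali's theorem applies pathwise.

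We have $\mathrm d\langle\cM\rangle\le C(1+\|\nabla\ell\|_{L^2}^2)\dd t$ with $C$ independent of $\eps$. By the exponential martingale inequality, the event
\[
\cM_t\le L+\frac{\sigma^2}8\int_0^t\big(1+\|\nabla\ell\|_{L^2}^2\big)\qquad\text{for all }t\le S
\]
has probability at least $1-e^{-cL}$. So we can fix $L$, independent of $\eps$, such that with positive probability this event occurs together with
\[
S\ge1/L,\qquad\sup_{t\le S}\|u\|_{L^2}\le L,\qquad\int_0^S\!\!\int|J|^2\le L.
\]
Consider such a sample and put $y:=\log(M/2)-\int\ell$. By conservation of mass, the set $\{u(t)\ge M/2\}$ has measure at least $M^2/(4L^2)$. On this set, $\ell-\int\ell\ge y$. Poincar\'e's inequality therefore gives $\|\nabla\ell\|_{L^2}^2\ge c\,y_+^2$. With Young's inequality, \eqref{eq:log} implies
\[
y(t)\ge y(0)-C+c\int_0^ty_+^2\qquad\text{for }0\le t\le1/L,
\]
where $c,C>0$ do not depend on $\eps$. Since $y$ is continuous on $[0,1/L]$, comparison with $y'=cy^2$ forces $y(0)\le C+L/c$. Thus $\int\log(u_0+\eps)$ is bounded from below uniformly in $\eps$. Monotone convergence completes the proof.
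\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $1<n<2+1/d$, Stratonovich noise preserves finite speed of propagation exactly when $n\ge2$. For $n>2$, the slope of the film decides which mechanism moves the contact line: surface tension sets the time scale for slopes above $\sigma$, and noise sets it for slopes below $\sigma$. This accounts for both the waiting time exponent $2/(n-2)$ and the accelerated spreading of flat droplets.

Several cases are not covered. Theorem~\ref{th:wait} leaves open the borderline $\gamma=2/(n-2)$, and it does not treat steep edges with $\gamma\le1$. The restriction $n<2+1/d$ is needed in Lemma~\ref{lem:F}. It excludes $n\in[\frac52,3)$ in two dimensions as well as the no-slip case $n=3$. Our results also say nothing about spatially white noise or about uniqueness of entropy martingale solutions.

\appendix
\section{Auxiliary results}

The following identity is a localized form of the one behind the entropy estimates in \cite{DGG}.

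\begin{lemma}\label{lem:ibp}
For smooth functions $u,\varphi$ on $\Om$ and smooth $g=g(u)$,
\[
\begin{split}
-3\int\varphi\,g\,\nabla u\cdot\nabla\Delta u={}&\int\varphi\big(g(\Delta u)^2+2g|D^2u|^2-g''|\nabla u|^4\big)\\
&+\int\big(g\Delta u\nabla u+2gD^2u\nabla u-g'|\nabla u|^2\nabla u\big)\cdot\nabla\varphi .
\end{split}
\]
\end{lemma}

\begin{proof}
In one of the three copies of the integral, move the gradient off $\Delta u$. In the other two, write $\nabla\Delta u=\div D^2u$ and move the divergence. The resulting terms containing $g'$ add up to $\int\varphi g'\div(|\nabla u|^2\nabla u)$. One more integration by parts gives the result.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $d\le2$, and let $\psi_k$ be vector fields on $\R^d$ with $\sum_k\psi_k\otimes\psi_k=\mathrm{Id}$ and $\sum_k\|\nabla\psi_k\|_{L^\infty}^2\le C$. Let $\Gamma_\eps=(1-\Delta)^{-1}p_\eps$. Then $0\le\pair R{\Gamma_\eps*R}\le\|R\|_{H^{-1}}^2$ for all $R\in H^{-1}(\R^d)$. Moreover, for $g\in L^2(\R^d)$ supported in $B_3$, uniformly in $\eps$,
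\[
\sum_k\pair{\div(g\psi_k)}{\Gamma_\eps*\div(g\psi_k)}\le\|g\|_{L^2}^2+C\|g\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
The Fourier symbol of $\Gamma_\eps$ is $e^{-\eps|\xi|^2}/(1+|\xi|^2)$, which gives the first claim. Put $\xi_k:=\psi_k(x)-\psi_k(y)$. For every symmetric matrix $A$,
\[
\sum_k\psi_k(x)\cdot A\psi_k(y)=\operatorname{tr}A-\tfrac12\sum_k\xi_k\cdot A\xi_k .
\]
So the sum in question equals
\[
-\pair g{\Delta\Gamma_\eps*g}+\tfrac12\iint g(x)g(y)\sum_k\xi_k\cdot D^2\Gamma_\eps(x-y)\xi_k\dd x\dd y .
\]
The first term is at most $\|g\|_{L^2}^2$. From $\Gamma_\eps=\int_0^\infty e^{-t}p_{t+\eps}\dd t$ we obtain $|D^2\Gamma_\eps(z)|\le\int_0^\infty|D^2p_t(z)|\dd t\lesssim|z|^{-d}$. Since $\sum_k|\xi_k|^2\lesssim|x-y|^2$ and $d\le2$, the kernel in the second term is bounded on $B_3\times B_3$.
\end{proof}

\end{document}
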